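\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LIN}{\mathrm{LIN}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\GEN}{\mathrm{GEN}}
\newcommand{\vc}{\mathrm{vc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Non-Separable Pricing Takes a Data Seller\\ Beyond Linear Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $m$ divisible datasets to $n$ buyers with budgets and wants to maximize revenue. Chaudhury, Garg, Sharma, and Song recently solved this problem in polynomial time under two hypotheses: the price is a sum of one function per dataset, and valuations are linear. They left non-linear valuations open, and conjectured that linear prices always earn at least half of their optimum.

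We remove the first hypothesis and find that this lets us relax the second. Revenue can be maximized over \emph{all} pricing functions in polynomial time, to any precision, when valuations are CES with a common exponent $\rho\le1$. This includes linear, Cobb--Douglas, and Leontief valuations. The range is exact: the problem is APX-hard for $\rho>1$, and separable pricing is APX-hard for every $\rho\ne1$. We also classify every continuous monotone curve $\varphi$ that converts precision into value. General pricing is tractable for the powers $\varphi(s)=s^\gamma$ with $\gamma\ge1$ and APX-hard for all other curves, up to scaling. Separable pricing is APX-hard for every non-linear curve.

For linear valuations, we disprove the conjecture and show that the worst-case linearity gap is $(1+o(1))\ln n/\ln\ln n$, for any number of datasets. The worst-case cost of separability is exactly the harmonic number $H_n$.
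\end{abstract}

\section{Introduction}

Data can be sold to many buyers at once and in almost any quantity, so a data seller has great freedom in choosing what a price list looks like. She can charge a fixed rate per record, attach a non-linear tariff to each dataset, or quote a price for every combination of datasets. Her choice affects both her revenue and her ability to compute the best prices.

Chaudhury, Garg, Sharma, and Song studied the first two options for buyers with budgets and linear valuations. They proved that optimal linear pricing is APX-hard \cite{CGSS26a}, whereas optimal \emph{separable} pricing, with an arbitrary tariff for each dataset, takes polynomial time \cite{CGSS26b}. The latter algorithm treats the datasets one at a time, so it depends on both separable prices and linear valuations. Its authors note that no method is known for non-linear valuations \cite[Section~3]{CGSS26b}.

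In this paper we ask how far tractability extends. Under separable pricing, it does not survive any of the non-linearities that we consider. Under the third option it reaches every concave CES valuation class, from perfect substitutes to perfect complements. We describe the model first and then state the results.

\subsection{Our Model}

There are $n$ buyers and $m$ datasets. A \emph{bundle} $x\in[0,1]^m$ specifies a fraction of each dataset. Buyer $i$ has a budget $b_i\ge0$ and a continuous monotone valuation $v_i$ with $v_i(0)=0$.

A \emph{pricing function} is a monotone, lower semicontinuous function $p:[0,1]^m\to\R_{\ge0}$ with $p(0)=0$; these are the MLC functions of \cite{CGSS26b}. It is \emph{separable} if $p(x)=\sum_jp_j(x_j)$, where we normalize $p_j(0)=0$, and \emph{linear} if $p(x)=\sum_jq_jx_j$. Each buyer makes one purchase. She maximizes her \emph{net utility} $v_i(x)-p(x)$ subject to $p(x)\le b_i$, and breaks ties toward the largest payment. We write
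\[ \LIN\le\SEP\le\GEN \]
for the supremum of the total payment over linear, separable, and general (that is, all) pricing functions.

\paragraph{Valuations.}
The input gives each buyer a rational budget, a rational scale $\alpha_i>0$, and a non-zero rational vector $\tau_i\in\R^m_{\ge0}$. In \cite{CGSS26b}, $\tau_i\cdot x$ is the precision that buyer $i$ gains from $x$, and $v_i(x)=\alpha_i\,\tau_i\cdot x$. We study two extensions.
\begin{enumerate}
\item \textbf{CES valuations} with a fixed exponent $\rho\in[-\infty,\infty)$:
\[ v_i(x)=\alpha_i\Bigl(\sum_{j:\,\tau_{i,j}>0}\tau_{i,j}x_j^{\rho}\Bigr)^{1/\rho}, \]
extended by continuity to bundles with zero coordinates. As usual, $\rho=0$ means the Cobb--Douglas valuation $\alpha_i\prod_jx_j^{\tau_{i,j}}$ with $\sum_j\tau_{i,j}=1$, and $\rho=-\infty$ means the Leontief valuation $\alpha_i\min_{j:\,\tau_{i,j}>0}x_j/\tau_{i,j}$.
\item \textbf{Valuations that are non-linear in precision}: $v_i(x)=\alpha_i\,\varphi(\tau_i\cdot x)$ for a fixed \emph{curve} $\varphi$. A curve is a continuous monotone function $\R_{\ge0}\to\R_{\ge0}$ that vanishes at $0$ and is not identically zero. In the Gaussian model, $s/(1+s)$ measures the reduction in variance and $\ln(1+s)$ measures the information gained.
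\end{enumerate}

We call a pricing problem \emph{tractable} if, given $\eps>0$, one can compute the optimal revenue to within $\eps$, and a pricing function that loses at most $\eps$, in time polynomial in the input length and $\log(1/\eps)$. We call it \emph{APX-hard} if approximating the optimal revenue within some constant factor greater than $1$ is NP-hard. In tractability statements, the fixed exponent is rational, or more generally has digits computable in polynomial time.

\subsection{Our Contributions}

Our main result determines the complexity of general and separable pricing in both families. The one case it omits, separable pricing with linear valuations, is the theorem of \cite{CGSS26b}.

\begin{theorem}[Main Theorem]\label{thm:main}\leavevmode
\begin{enumerate}
\item For CES valuations, general pricing is tractable if $\rho\le1$ and APX-hard if $\rho>1$. Separable pricing is APX-hard for every $\rho\ne1$.
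\item For a curve $\varphi$, general pricing is tractable if $\varphi(s)=s^\gamma$ with $\gamma\ge1$, and APX-hard if $\varphi$ is not a multiple of such a power. Separable pricing is APX-hard for every non-linear $\varphi$.
\end{enumerate}
For linear and Leontief valuations, an exactly optimal general pricing function can be found in polynomial time.
\end{theorem}

The first two items below are the ingredients of this theorem. The last two concern linear valuations.
\begin{enumerate}
\item \textbf{Structured optima and a convex program}: For $\rho\le1$, every pricing function is dominated, buyer by buyer, by one that is described by just $n$ numbers (Theorem~\ref{thm:struct}). The best such numbers solve a convex program.
\item \textbf{Hardness in all remaining cases}: We reduce from vertex cover. The reductions need no smoothness, concavity, or strict monotonicity of $\varphi$.
\item \textbf{Tight revenue gaps}: Conjecture~1 of \cite{CGSS26b} states that the \emph{linearity gap} $\SEP/\LIN$ is at most $2$. It fails with seven buyers, and the true worst case is $(1+o(1))\ln n/\ln\ln n$ (Theorem~\ref{thm:gap}). The worst case of $\GEN/\SEP$ is exactly $H_n=\sum_{k=1}^n1/k$ (Theorem~\ref{thm:sepgap}).
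\item \textbf{Optimal sparsity}: We lower the bound of \cite{CGSS26b} on the number of kinks in an optimal separable pricing function from $n$ to $n-1$, which matches their lower bound (Theorem~\ref{thm:kinks}).
\end{enumerate}

\subsection{Related Work}

The closest work is \cite{CGSS26b}. We use its model, and we follow its plan of solving the problem without budgets and then proving that a constrained buyer spends all her money. For linear valuations, our positive result can also be derived from its convexification and budget exhaustion theorems together with the standard linear program for finitely many buyer types \cite{CS02}. Those two theorems require linear valuations and concave net utility, respectively, and we have neither for $\rho<1$.

Figalli, Kim, and McCann \cite{FKM11} showed that smooth screening problems without budgets become convex under a condition called non-negative cross-curvature. L\'eger, Todeschi, and Vialard \cite{LTV24} gave a derivative-free version of that condition. Our Definition~\ref{def:mix} is a slightly stronger form of their inequality, and describing prices by the buyers' utilities is standard in this literature. We add the verification for CES valuations, the treatment of budgets, the algorithm, and the matching hardness results. Hardness of pricing for buyers with general monotone valuations was known; for example, it is strongly NP-hard for totally ordered items \cite{CRTT22}. Our reductions work with one fixed curve, however close to linear it is.

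Che and Gale \cite{CG00} showed that budgets make non-linear prices useful even for one good; see also \cite{DW17}. Feng, Hartline, and Li \cite{FHL19,FHL20} compare per-unit prices with optimal randomized mechanisms. They prove constant gaps under independence and regularity assumptions, and show that no constant holds when values and budgets are correlated. Theorem~\ref{thm:gap} concerns deterministic pricing functions and finds the growth rate in $n$, including the leading constant. Carbajal and Mu'alem \cite{CM26} prove unbounded gaps for a different simple class, menus of bounded size.

\section{Technical Overview}

This section gives the structural theorem, the convex program, and the revenue gaps. The longer proofs are in Appendices~\ref{app:alg}--\ref{app:gap}.

\subsection{Revenue of a Pricing Function}

Fix a pricing function $p$, a valuation $v$, and a budget $b\in[0,\infty]$. The affordable set is compact and $v-p$ is upper semicontinuous. Hence the set of affordable maximizers of $v-p$, the \emph{demanded} bundles, is non-empty and compact. On this set $p$ differs from $v$ by a constant, so there is a most expensive demanded bundle. We say that the buyer \emph{buys} it, and denote its price by $r(p\mid v,b)$.

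If $r(p\mid v,\infty)\le b$, then budgets $b$ and $\infty$ have the same demanded bundles. Therefore, as in \cite[Lemmas~3 and~4]{CGSS26b},
\begin{equation}\label{eq:ub}
r(p\mid v,b)\le\min\bigl(b,\,r(p\mid v,\infty)\bigr),\quad\text{with equality if } r(p\mid v,\infty)\le b.
\end{equation}

\subsection{Structural Theorem}

For $u\in\R^n_{\ge0}$, define the continuous pricing function
\[ p_u(x):=\max\Bigl(0,\ \max_{k\in[n]}\bigl(v_k(x)-u_k\bigr)\Bigr). \]
It is the lowest price list under which no buyer $k$ can obtain net utility above $u_k$.

\begin{theorem}[Structural Theorem]\label{thm:struct}
Let the valuations be CES with exponent $\rho\le1$. For every pricing function $p$ there is $u\in\R^n_{\ge0}$ such that $r(p_u\mid v_i,b_i)\ge r(p\mid v_i,b_i)$ for all $i$.
\end{theorem}

For linear valuations, $p_u$ is convex and piecewise linear, with at most $n$ non-zero pieces however many datasets there are. The proof has two steps, \emph{mixing} and \emph{budget exhaustion}.

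\subsubsection{Step 1: Mixing}

The average of two bundles intended for buyer $i$ can be more attractive to another buyer than either of them, because valuations are concave. We need a way to combine bundles that avoids this.

\begin{definition}[Mixture]\label{def:mix}
Let $x,y$ be bundles and $\lambda\in(0,1)$. A bundle $z$ is a \emph{$\lambda$-mixture of $x$ and $y$ for buyer $i$} if
\[ v_k(z)\le(1-\lambda)v_k(x)+\lambda v_k(y)\quad\text{for all }k\in[n],\text{ with equality for }k=i. \]
\end{definition}

\begin{lemma}[Mixing]\label{lem:mix}
For CES valuations with $\rho\le1$, a mixture exists for all $x,y,\lambda$, and $i$.
\end{lemma}
\begin{proof}
Each $v_k$ is defined on $\R^m_{\ge0}$ and is homogeneous of degree one. Let $A=v_i(x)$ and $B=v_i(y)$. If $A=0$, take $z=\lambda y$. If $B=0$, take $z=(1-\lambda)x$. Otherwise let $C=(1-\lambda)A+\lambda B$ and $\mu=\lambda B/C$, and consider the power mean
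\[ M(s,t)=\bigl((1-\mu)s^\rho+\mu t^\rho\bigr)^{1/\rho}, \]
read as $s^{1-\mu}t^\mu$ for $\rho=0$ and $\min(s,t)$ for $\rho=-\infty$. Apply $M$ to vectors coordinatewise. Exchanging the order of the two sums (or products, or minima) gives $v_k(M(x',y'))=M(v_k(x'),v_k(y'))$ for positive vectors $x',y'$, and by continuity for non-negative ones. Set
\[ z=C\cdot M(x/A,\ y/B). \]
Since $\rho\le1$, we have $M(s,t)\le(1-\mu)s+\mu t$. So $z\le(1-\lambda)x+\lambda y$, which shows that $z$ is a bundle. The same inequality gives
\[ v_k(z)=C\cdot M\bigl(v_k(x)/A,\ v_k(y)/B\bigr)\le(1-\lambda)v_k(x)+\lambda v_k(y). \]
For $k=i$, the middle expression is $C\cdot M(1,1)=C$.
\end{proof}

\subsubsection{Step 2: Budget Exhaustion}

The net utility $v_i-p_u$ need not be concave. It does lie above its chords along mixtures, and this is all that the budget exhaustion argument of \cite{CGSS26b} requires.

\begin{lemma}[Budget exhaustion]\label{lem:exh}
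Let the valuations be CES with $\rho\le1$, and let $p=c\,p_u$ with $c>0$ and $u\in\R^n_{\ge0}$. Then $r(p\mid v_i,b_i)=\min(b_i,r(p\mid v_i,\infty))$ for all $i$.
\end{lemma}
\begin{proof}
Let $U=v_i-p$. By \eqref{eq:ub}, we may assume that $U$ has a global maximizer $y$ with $p(y)>b_i$. Suppose that buyer $i$ buys a bundle $x$ with $p(x)<b_i$. Choose $\lambda\in(0,1)$ with $(1-\lambda)p(x)+\lambda p(y)=b_i$, and let $z$ be a $\lambda$-mixture of $x$ and $y$ for her. For every $k$ we have $v_k(z)-u_k\le(1-\lambda)p_u(x)+\lambda p_u(y)$, so $p(z)\le b_i$. Thus $z$ is affordable, and
\[ U(x)\ge U(z)=(1-\lambda)U(x)+\lambda U(y)+\bigl(b_i-p(z)\bigr)\ge U(x)+\bigl(b_i-p(z)\bigr). \]
Hence $z$ is demanded and $p(z)=b_i>p(x)$, contrary to the choice of $x$.
\end{proof}

\subsubsection{Combining the Steps}

Consider the following program, in which $x_i$, $t_i$, and $u_i$ stand for the bundle, payment, and net utility of buyer $i$ when her budget is ignored:
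\begin{equation}\label{eq:prog}
\begin{aligned}
\max\quad&\sum_{i=1}^n\min(b_i,t_i)\\
\text{s.t.}\quad&v_i(x_i)\ge u_i+t_i&&\forall i\in[n],\\
&v_k(x_i)\le u_k+t_i&&\forall i,k\in[n],\\
&u,t\in\R^n_{\ge0},\quad x_1,\dots,x_n\in[0,1]^m.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Given $p$, let $x_i$ be the bundle that buyer $i$ buys with an infinite budget. Put $t_i=p(x_i)$ and $u_i=v_i(x_i)-t_i$. This is feasible for \eqref{eq:prog}, and $r(p\mid v_i,b_i)\le\min(b_i,t_i)$ by \eqref{eq:ub}.

Now take any feasible solution. Its constraints give $v_i(x_i)=u_i+t_i$ and $p_u(x_i)=t_i$. As $v_i-p_u\le u_i$ everywhere, $x_i$ maximizes $v_i-p_u$. So $r(p_u\mid v_i,\infty)\ge t_i$, and Lemma~\ref{lem:exh} gives $r(p_u\mid v_i,b_i)\ge\min(b_i,t_i)$.
\end{proof}

\subsection{Finding the Optimal Pricing Using a Convex Program}\label{sec:alg}

The proof above shows that the value of \eqref{eq:prog} is $\GEN$, and that an optimal solution yields an optimal pricing function $p_u$. For linear valuations, \eqref{eq:prog} is a linear program once each minimum is replaced by a variable. For Leontief valuations, we may take $x_i=(u_i+t_i)\tau_i/\alpha_i$, the smallest vector of value $u_i+t_i$. Then $v_k(x_i)=(u_i+t_i)v_k(\tau_i)/\alpha_i$, and we again have a linear program. This proves the last sentence of Theorem~\ref{thm:main}.

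For other $\rho<1$, the second constraint bounds a concave function from above, so \eqref{eq:prog} is not convex. Its projection onto the variables $(u,t)$ is convex, however. To average two solutions, we average $u$ and $t$ and replace the two bundles of buyer $i$ by a mixture for $i$. Appendix~\ref{app:alg} shows how to optimize over this projection.

\begin{theorem}\label{thm:alg}
General pricing is tractable for CES valuations with $\rho\le1$.
\end{theorem}

For $\rho>0$, the substitution $x_j\mapsto x_j^\rho$ is an order-preserving homeomorphism of $[0,1]^m$ that acts coordinatewise. It preserves the classes of general and separable pricing functions. It also turns CES valuations with exponent $\rho$ into valuations with curve $s^{1/\rho}$. These two problems are therefore \emph{equivalent}, and Theorem~\ref{thm:alg} covers all curves $s^\gamma$ with $\gamma\ge1$.

\subsection{Limits of Tractability}

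\begin{theorem}\label{thm:hard}
The following problems are APX-hard:
\begin{enumerate}
\item general pricing, for every curve that is not a multiple of $s^\gamma$ for any $\gamma\ge1$;
\item separable pricing, for every non-linear curve;
\item separable pricing, for CES valuations with $\rho\in[-\infty,0]$.
\end{enumerate}
\end{theorem}

Together with the equivalence in Section~\ref{sec:alg}, this completes Theorem~\ref{thm:main}. The proof is in Appendix~\ref{app:hard}.

The idea is to let one rich buyer and many poor buyers want the same dataset. The seller decides what fraction of it to sell cheaply. A larger fraction earns more from the poor buyers, but it gives the rich buyer a better cheap option and so lowers her payment. If the two kinds of buyers see differently shaped parts of $\varphi$, we can make every intermediate fraction worse than the two extremes. The seller then faces a binary choice, which encodes whether a vertex belongs to a cover.

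Under general pricing, we can rescale the argument of $\varphi$ for anyone, and shift it for the poor buyers. The convex powers are the only curves that resist both operations. Under separable pricing, a cheap dataset can be added to any purchase. This lets us shift the argument for the rich buyer too, and then only linear curves resist.

\subsection{Linearity Gap}\label{sec:gap}

From here to the end of the section, valuations are linear, $\alpha_i=1$, and $\LIN>0$. We use the description of $\SEP$ from \cite[Theorem~1 and Section~2.3]{CGSS26b}. Cut dataset $j$ into \emph{shards} of sizes $z_{t,j}\ge0$ with $\sum_{t\in[n]}z_{t,j}=1$, and sell shard $t$ at rate $\tau_{t,j}$. Then
\begin{equation}\label{eq:shard}
\SEP=\max_z\ \sum_i\min\Bigl(b_i,\sum_jR_{i,j}(z)\Bigr),\qquad R_{i,j}(z):=\sum_{t:\,\tau_{t,j}\le\tau_{i,j}}\tau_{t,j}z_{t,j}.
\end{equation}
Linear prices $q$ earn $\sum_i\min(b_i,\sum_{j:\,\tau_{i,j}\ge q_j}q_j)$, and it suffices to consider $q_j\in\{\tau_{1,j},\dots,\tau_{n,j}\}$ \cite[Lemma~1]{CGSS26a}.

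\begin{example}[linearity gap above $2$]
Take one dataset and seven buyers. Four have value $21$ and budget $13$, two have value $51$ and budget $32$, and one has value $10000$ and budget $115$. Each of the linear prices $21$, $51$, and $10000$ earns exactly $115$. Shards of sizes $13/21$, $19/51$, and $1/119$ at these three rates exhaust all budgets and earn $231$.
\end{example}

\begin{theorem}\label{thm:gap}
Let $\beta_n\ge1$ satisfy $\beta_n\ln\beta_n=\ln n$. For all $n,m\ge1$, the supremum $\Gamma(n,m)$ of $\SEP/\LIN$ over instances with $n$ buyers and $m$ datasets satisfies
\[ \frac{H_n}{1+\ln H_n}\ \le\ \Gamma(n,m)\ \le\ 1+\beta_n. \]
Both bounds are $(1+o(1))\ln n/\ln\ln n$.
\end{theorem}
\begin{proof}
The upper bound is proved in Appendix~\ref{app:gap}. For the lower bound, let all datasets but one be worthless. Give buyer $i$ value $H_n/i$ and budget $1/i$. Take $z_t=1/((t+1)H_n)$ for $t<n$ and $z_n=1/H_n$. These sizes sum to $1$, and buyer $i$ pays
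\[ \sum_{t=i}^{n-1}\frac1{t(t+1)}+\frac1n=\frac1i. \]
Hence $\SEP=H_n$. A linear price $q>0$ earns at most
\[ \sum_{1\le i\le H_n/q}\min(1/i,q)\le\int_0^{H_n/q}\min(1/s,q)\,ds=1+\ln H_n.\qedhere \]
\end{proof}

Giving up separability can be worth even more than giving up linearity. The next theorem, proved in Appendix~\ref{app:gap}, adapts the familiar equal-revenue argument (see \cite{HN17}) to budgets.

\begin{theorem}\label{thm:sepgap}
Every instance has $\GEN\le H_n\cdot\LIN$. For every $n$, some instance with $m=n$ has $\GEN=H_n\cdot\SEP$.
\end{theorem}

\paragraph{The number of kinks.}
The shards of a dataset, in increasing order of rate, form a piecewise-linear convex tariff. A \emph{kink} is a point where its slope changes. Some instances need $n-1$ kinks \cite[Lemma~1]{CGSS26b}, and no instance needs more.

\begin{theorem}\label{thm:kinks}
Some optimal separable pricing function is piecewise linear and convex with at most $n-1$ kinks in total.
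\end{theorem}
\begin{proof}
Let $z^*$ be optimal in \eqref{eq:shard} and write $R_i=\sum_jR_{i,j}$. Maximize $R_n(z)$ over $z\ge0$, subject to the $m$ equations $\sum_tz_{t,j}=1$ and the $n-1$ equations $R_i(z)=R_i(z^*)$ for $i<n$. A basic optimal solution is still optimal in \eqref{eq:shard}. It has at most $m+n-1$ non-empty shards, and so at most $n-1$ kinks.
\end{proof}

\appendix

\section{Details on the Algorithm}\label{app:alg}

We can solve \eqref{eq:prog} only approximately, and a small error could make a buyer switch to a much cheaper bundle. The standard remedy, usually credited to Nisan (see \cite{CHK07}), is to discount all prices by a common factor. We use the following version here and in Appendix~\ref{app:hard}.

\begin{lemma}[Discounting]\label{lem:disc}
Let $p$ be a pricing function, $\eta\in(0,1)$, and $\xi\ge0$. Let $x$ be a bundle with $(1-\eta)p(x)\le b$. Suppose that $v(y)-p(y)\le v(x)-p(x)+\xi$ whenever $p(y)\le p(x)-\xi$. Then
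\[ r\bigl((1-\eta)p\mid v,b\bigr)\ge(1-\eta)\bigl(p(x)-\xi/\eta\bigr). \]
\end{lemma}
\begin{proof}
Let the buyer buy $y$ at the discounted prices. If $p(y)>p(x)-\xi$, we are done. Otherwise, combine the hypothesis with $v(y)-(1-\eta)p(y)\ge v(x)-(1-\eta)p(x)$ to get $\eta(p(x)-p(y))\le\xi$.
\end{proof}

The Leontief case was settled in Section~\ref{sec:alg}, so fix a finite $\rho\le1$. For $(u,t)\in\R^{2n}$, measure the violation of buyer $i$'s constraints by
\[ d_i(u,t):=\min_{x\in[0,1]^m}\ \max\Bigl(0,\ u_i+t_i-v_i(x),\ \max_k\bigl(v_k(x)-u_k-t_i\bigr)\Bigr). \]

\begin{lemma}\label{lem:oracle}
The function $d_i$ is convex and $2$-Lipschitz in the maximum norm. At rational points, it can be evaluated to within $\xi$ in time polynomial in the input length and $\log(1/\xi)$.
\end{lemma}
\begin{proof}
The Lipschitz bound is immediate. For convexity, take minimizers $x,x'$ at two points, and use their $\lambda$-mixture for buyer $i$ at the corresponding convex combination of the points. Each term of the maximum is then at most the convex combination of its two earlier values.

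Let $\psi(s)$ be $s^\rho$, $\ln s$, or $-s^\rho$ according as $\rho$ is positive, zero, or negative. Then $\psi$ is increasing. For a positive bundle $x$, we have $\psi(v_k(x)/\alpha_k)=\tau_k\cdot w$, where $w_j=\psi(x_j)$.

Given a rational $\sigma\ge0$, put $\ell=u_i+t_i-\sigma$ and $h_k=u_k+t_i+\sigma$. If some $h_k$ is negative, then $d_i>\sigma$. Otherwise choose rationals
\[ Y_k\in\Bigl[\psi\Bigl(\frac{h_k+\xi}{\alpha_k}\Bigr),\psi\Bigl(\frac{h_k+2\xi}{\alpha_k}\Bigr)\Bigr]
\quad\text{and, if }\ell>3\xi,\quad
X\in\Bigl[\psi\Bigl(\frac{\ell-2\xi}{\alpha_i}\Bigr),\psi\Bigl(\frac{\ell-\xi}{\alpha_i}\Bigr)\Bigr]. \]
Since $\rho$ is fixed, the endpoints and the reciprocal lengths of these intervals are at most exponential in the size of the data. So the choice takes polynomial time.

Consider the linear system consisting of $\tau_k\cdot w\le Y_k$ for all $k$ and $w_j\le\psi(1)$ for all $j$, together with $w\ge0$ if $\rho>0$ and $\tau_i\cdot w\ge X$ if $\ell>3\xi$. If $d_i\le\sigma$, a positive bundle close to the minimizer gives a solution. Conversely, a solution gives a bundle showing that $d_i\le\sigma+3\xi$. Binary search on $\sigma$ therefore finds $d_i$ to within $O(\xi)$, and we rescale $\xi$.
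\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\eps\in(0,1)$, and compute a rational $B\ge1$ that bounds all valuations. Then $\GEN\le nB$. Put $\eta=\eps/(2nB)$ and
\[ \Psi(u,t):=\sum_{i=1}^n\Bigl(\min(b_i,t_i)-\frac3\eta\,d_i(u,t)\Bigr). \]
Feasible solutions of \eqref{eq:prog} have $(u,t)\in[0,B]^{2n}$ and $d_i=0$ for all $i$. So the maximum of $\Psi$ on this box is at least $\GEN$.

A concave Lipschitz function on Euclidean space, given by an approximate evaluation oracle, can be maximized over a rational box to any additive error by the ellipsoid method \cite[Theorem~4.3.13]{GLS88}. The time is polynomial in the dimension and in the encoding lengths of the box, the error, and the Lipschitz constant. By Lemma~\ref{lem:oracle}, we can therefore find $(u,t)\in[0,B]^{2n}$ with $\Psi(u,t)\ge\GEN-\eps/2$. We output $(1-\eta)p_u$.

Let $x$ attain the minimum in $d_i=d_i(u,t)$. Then $|p_u(x)-t_i|\le d_i$ and $v_i(x)-p_u(x)\ge u_i-2d_i$, while $v_i-p_u\le u_i$ everywhere. Lemma~\ref{lem:disc} with $b=\infty$ and $\xi=2d_i$ gives
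\[ r\bigl((1-\eta)p_u\mid v_i,\infty\bigr)\ge(1-\eta)(t_i-3d_i/\eta). \]
By Lemma~\ref{lem:exh}, the total revenue under the true budgets is at least $(1-\eta)\Psi(u,t)\ge\GEN-\eps$. In particular, $(1-\eta)\Psi(u,t)$ lies in $[\GEN-\eps,\GEN]$, so evaluating it also estimates the optimal revenue.
\end{proof}

\section{Details on Hardness}\label{app:hard}

Let $(V,E)$ be a cubic graph and $\vc$ the size of its smallest vertex cover. Vertex cover is APX-hard on cubic graphs \cite{AK00}, and $\vc\ge|V|/2$. So for some $\eps_0>0$, estimating $\vc$ to within $\eps_0|V|$ is NP-hard.

For each fixed $\eps>0$, our reductions build an instance with $O(|V|)$ buyers and bounded budgets. Its optimal revenue is within $5\eps|V|$ of $T|V|-\vc$, where $T$ is a constant. All constants depend only on $\eps$ and the valuation class. Take $\eps=\eps_0/10$. Since the optimal revenue is $O(|V|)$, approximating it within a constant factor close enough to $1$ estimates $\vc$ to within $\eps_0|V|$. This proves APX-hardness.

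\subsection{Two Simplifications}

Our families of instances have \emph{finite type}: up to renaming datasets, every buyer's valuation and budget come from a fixed finite list, and all budgets are positive. The first lemma lets us use real parameters.

\begin{lemma}\label{lem:rational}
For a family of finite type and $\eps'>0$, sufficiently small uniform perturbations of the listed valuations and budgets change $\GEN$ and $\SEP$ by at most $\eps'n$.
\end{lemma}
\begin{proof}
Suppose $|v-v'|\le\xi/2$ and $b'\ge(1-\eta)b$. If the buyer $(v,b)$ buys $x$ under $p$, then Lemma~\ref{lem:disc} applies to $x$ and the buyer $(v',b')$. Discounting thus loses at most $\eta b+\xi/\eta$ on this buyer, and it preserves separability. Choose $\eta$ and then $\xi$ small. The reverse direction is symmetric.
\end{proof}

Curves are uniformly continuous on bounded intervals. So we can replace all real parameters below by rationals, at a cost of at most $\eps|V|$.

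The second lemma lets us make one dataset free under separable pricing. Call a curve $\chi$ an \emph{anchor} if $\chi(1)=1$ and $\chi(s)<1$ for $s<1$. Every curve $\varphi$ yields an anchor $\chi(s)=\varphi(s_0s)/\varphi(s_0)$: take $s_0$ to be the first point where $\varphi$ reaches some fixed positive value in its range.

\begin{lemma}[Free dataset]\label{lem:free}
Consider a family of finite type with datasets $0,1,\dots,m$. For an instance $I$ with $n$ buyers, let $I^\circ$ have datasets $1,\dots,m$, the same budgets, and valuations $v_i(1,x)-v_i(1,0)$. Let $I^+$ be obtained from $I$ by raising all budgets by $\delta$ and adding $\Lambda n/\delta$ new buyers with valuation $\delta\chi(x_0)$ and budget $\delta$, where $\chi$ is an anchor. For every $\eps'>0$, there are positive integer constants $\Lambda$ and $1/\delta$ such that
\[ |\SEP(I^+)-\Lambda n-\SEP(I^\circ)|\le\eps'n. \]
\end{lemma}
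\begin{proof}
Let $B$ bound the budgets of $I$. Choose, in this order:
\begin{itemize}
\item $\eta,\xi\in(0,1/2)$ with $\xi+\eta(B+1)+\xi/\eta\le\eps'$;
\item $\kappa\in(0,1)$ with $v_i(1,x)-v_i(\kappa,x)\le\xi/2$ for all $i$ and $x$;
\item $\delta\le\xi/2$ with $(1-\eta)(b_i+\delta)\le b_i$ for all $i$;
\item $\Lambda$ with $\Lambda(1-\chi(\kappa))\ge B+1$.
\end{itemize}

Let $p$ be a separable pricing function for $I^\circ$. Obtain $p^+$ by adding a fee of $\delta/(1-\eta)\le\xi$ whenever $x_0>0$. Under $(1-\eta)p^+$, the new buyers pay $\Lambda n$ in total. Suppose buyer $i$ buys $x$ in $I^\circ$. Then $(1-\eta)p^+(1,x)\le b_i+\delta$. If $p^+(y_0,y)\le p^+(1,x)-\xi$, then $p(y)\le p(x)$, and so
\[ v_i(y_0,y)-p^+(y_0,y)\le v_i(1,y)-p(y)\le v_i(1,x)-p^+(1,x)+\xi. \]
By Lemma~\ref{lem:disc}, she pays at least $p(x)-\eps'$ in $I^+$. This gives the lower bound on $\SEP(I^+)$.

Conversely, let $p_0(x_0)+p(x)$ be a separable pricing function for $I^+$, and let $y_0=\max\{s:p_0(s)\le\delta\}$. The new buyers pay at most $\Lambda n\chi(y_0)$. If $y_0<\kappa$, the total revenue is at most $\Lambda n\chi(\kappa)+(B+1)n\le\Lambda n$, and we are done.

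So assume $y_0\ge\kappa$, and let an original buyer $i$ buy $(x_0,x)$. Then $p_0(x_0)\le\xi$, since otherwise she would strictly prefer the cheaper bundle $(y_0,x)$. If $p(y)\le p(x)-\xi$, then she can afford $(y_0,y)$, and so
\[ v_i(1,y)-p(y)\le v_i(y_0,y)-p_0(y_0)-p(y)+\xi\le v_i(1,x)-p(x)+\xi. \]
Also $(1-\eta)p(x)\le b_i$. By Lemma~\ref{lem:disc}, under $(1-\eta)p$ she pays at least $p_0(x_0)+p(x)-\eps'$ in $I^\circ$.
\end{proof}

\subsection{Forcing a Binary Choice}

\begin{definition}[Wells and windows]
A \emph{well} is a pair $(f,g)$ of continuous monotone maps $[0,1]\to[0,1]$ that fix $0$ and $1$ and satisfy $g<f$ on $(0,1)$. For $\varphi(a)<\varphi(a')$, the \emph{window} of $\varphi$ on $[a,a']$ is
\[ \varphi_{[a,a']}(w):=\frac{\varphi(a+(a'-a)w)-\varphi(a)}{\varphi(a')-\varphi(a)},\qquad w\in[0,1]. \]
\end{definition}

\begin{lemma}\label{lem:well}
Let $\varphi$ be a curve.
\begin{enumerate}
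\item If $\varphi$ is not a multiple of $s^\gamma$ for any $\gamma\ge1$, then there are $c,c'>0$, $a\ge0$, and $\theta\in[0,1)$ such that $(\varphi_{[c\theta,\,c]},\ \varphi_{[a+c'\theta,\,a+c']})$ is a well.
\item If $\varphi$ is not linear, then some two of its windows form a well.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose two windows satisfy $g(y^*)<f(y^*)$ at some point. Let $(y_0,y_1)$ be the maximal interval around $y^*$ on which $g<f$. The windows agree at $y_0$ and at $y_1$, and $f(y_1)\ge f(y^*)>g(y^*)\ge f(y_0)$. Restricting both to $[y_0,y_1]$ and renormalizing therefore gives two windows that form a well.

For (1), it thus suffices to find windows $f=\varphi_{[0,c_0]}$ and $g=\varphi_{[a,a+c_1]}$ with $g<f$ somewhere. We then take $c=c_0y_1$, $c'=c_1y_1$, and $\theta=y_0/y_1$.

Suppose there are no such windows. Then all windows $\varphi_{[0,c]}$ equal one function $h$, so $\varphi(cy)=\varphi(c)h(y)$ whenever $\varphi(c)>0$ and $y\in[0,1]$. By continuity, $h(y)>0$ for some $y<1$. Iterating and using monotonicity shows that $\varphi>0$ on $(0,\infty)$. Hence $h(yy')=h(y)h(y')$. As $h$ is continuous, positive on $(0,1]$, and zero at $0$, we get $h(y)=y^\gamma$ for some $\gamma>0$. So $\varphi(s)=\varphi(1)s^\gamma$ for all $s$, and $\gamma<1$ by hypothesis. But then $\varphi_{[1,2]}(y)=O(y)$ is smaller than $\varphi_{[0,1]}(y)=y^\gamma$ for small $y>0$, a contradiction.

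For (2), only multiples of $s^\gamma$ with $\gamma>1$ remain. For these, $\varphi_{[0,1]}(y)<\varphi_{[1,2]}(y)$ for small $y>0$.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Let $(f,g)$ be a well, let $\omega:[0,2]\to[0,1]$ be continuous and monotone with $\omega(0)=0$, and let $\eps\in(0,1)$. There is an integer $K\ge2$ such that, for every graph and every $w\in[0,1]^V$,
\[ Q(w):=\sum_{j\in V}\Bigl(K\bigl(1-f(w_j)\bigr)+(K-1)g(w_j)\Bigr)+\sum_{jk\in E}\omega(w_j+w_k)\ \le\ Q^*+\eps|V|, \]
where $Q^*:=K|V|+|E|-\vc$.
\end{lemma}
\begin{proof}
Choose $\eta\in(0,1/2)$ with $\omega(2\eta)\le\eps$ and $g(1-\eta)\ge1-\eps$. Choose $K$ with $K(f-g)\ge1$ on $[\eta,1-\eta]$. The term of vertex $j$ equals $K-K(f-g)(w_j)-g(w_j)$. It is always at most $K$, and it is at most $K-(1-\eps)$ for $j\in S:=\{j:w_j\ge\eta\}$. An edge contributes at most $1$, and at most $1-(1-\eps)$ if it misses $S$. Adding one endpoint of each missed edge to $S$ gives a vertex cover. Hence $Q(w)\le K|V|+|E|-(1-\eps)\vc$.
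\end{proof}

In each reduction below, we fix $f$, $g$, and $\omega$, then take $K$ from Lemma~\ref{lem:round}, and finally take a large integer $N$. We let $C$ be a minimum vertex cover. Note that $Q^*=(K+3/2)|V|-\vc$.

\subsection{General Pricing}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(1)]
Let $(f,g)$ be the well of Lemma~\ref{lem:well}(1), with parameters $c,c',a,\theta$, and let $\chi$ be an anchor obtained from $\varphi$. Define
\[ F(y)=\varphi(cy)/\Delta,\qquad G(y)=\varphi(a+c'y)/\Delta',\qquad J(y)=\chi\bigl(y/(1+\theta)\bigr)/\Delta'', \]
with positive constants $\Delta,\Delta',\Delta''$ such that
\[ F(1)-F(\theta)=G(1)-G(\theta)=J(1+\theta)-J(2\theta)=1. \]
If $y=\theta+(1-\theta)w$, then $F(y)=F(\theta)+f(w)$ and $G(y)=G(\theta)+g(w)$. Let
\[ \omega(s)=\min\bigl(1,\ J(2\theta+(1-\theta)s)-J(2\theta)\bigr). \]

\emph{The instance.}
Each vertex $j$ has five datasets. One is the \emph{offset} $(j,o)$. The other four are its \emph{core}: the dataset $(j,*)$, and a dataset $(j,e)$ for each edge $e$ at $j$. Let $s_j(x)\in[0,4]$ be the total amount of $j$'s core in $x$. The buyers are:
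\begin{itemize}
\item for each vertex $j$, one \emph{rich} buyer with valuation $KF(s_j(x))$ and budget $K(F(4)-F(\theta))\ge K$;
\item for each vertex $j$, $(K-1)N$ \emph{poor} buyers with valuation $\varphi(ax_{j,o}+c'x_{j,*})/(N\Delta')$ and budget $G(1)/N$;
\item for each edge $e=jk$, $N$ \emph{poor} buyers with valuation $J(x_{j,e}+x_{k,e})/N$ and budget $J(1+\theta)/N$.
\end{itemize}
Choose $N$ so that $\delta:=\max(G(1),J(1+\theta))/N\le\eps$. Put
\[ T_0=|V|\Bigl(K\bigl(F(4)-F(1)\bigr)+(K-1)G(\theta)\Bigr)+|E|\,J(2\theta), \]
which is a constant multiple of $|V|$. We show that $|\GEN-T_0-Q^*|\le2\eps|V|$.

\emph{Upper bound.}
Fix a pricing function $p$. Let $\hat y_j=\max\{s_j(x):p(x)\le\delta\}$, and let $y_j=\theta+(1-\theta)w_j$ be the point of $[\theta,1]$ nearest to $\hat y_j$.

The rich buyer of $j$ pays at most $K(F(4)-F(y_j))+\delta$. If $\hat y_j<\theta$, this follows from her budget. Otherwise she can secure net utility at least $KF(y_j)-\delta$, while no bundle is worth more than $KF(4)$ to her.

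A poor buyer spends at most $\delta$, so she holds at most $\min(1,\hat y_j)\le y_j$ of each core dataset of $j$. She never pays more than her value. So the poor buyers of $j$ together pay at most $(K-1)G(y_j)$. Those of the edge $jk$ together pay at most
\[ \min\bigl(J(1+\theta),J(y_j+y_k)\bigr)=J(2\theta)+\omega(w_j+w_k). \]
The revenue is thus at most $T_0+Q(w)+\delta|V|\le T_0+Q^*+2\eps|V|$.

\emph{Lower bound.}
Let $y_j=1$ for $j\in C$ and $y_j=\theta$ otherwise. Offer the empty bundle for free, and make these further offers:
\begin{itemize}
\item for each vertex $j$, its whole core, at price $\max(\delta,K(F(4)-F(y_j)))$;
\item for each vertex $j$, the bundle with $x_{j,o}=1$ and $x_{j,*}=y_j$, at price $G(y_j)/N$;
\item for each edge $e$, written once as $jk$ with $j\in C$, the bundle with $x_{j,e}=1$ and $x_{k,e}=\theta$, at price $J(1+\theta)/N$.
\end{itemize}
Let $p(x)$ be the lowest price of an offer that contains $x$. If there is none, let $p(x)$ be a constant above all budgets and offer prices. The sublevel sets of $p$ are finite unions of closed boxes with a corner at $0$, so $p$ is a pricing function. No offer is contained in a cheaper one, and by monotonicity a buyer need only compare the offers themselves.

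A poor buyer can afford her own offer, and it gives her net utility $0$. A whole core is worth at most $\delta$ to her, and every other offer is worthless to her. So she pays at least the price of her own offer.

For the rich buyer of $j$, every offer except $j$'s core is worth at most $KF(y_j)$. If $K(F(4)-F(y_j))\ge\delta$, the core is affordable and gives her exactly this net utility, so it is demanded. In either case she pays at least $K(F(4)-F(y_j))-\delta$. The revenue is therefore at least
\[ T_0+K(|V|-|C|)+(K-1)|C|+|E|-\delta|V|\ge T_0+Q^*-\eps|V|.\qedhere \]
\end{proof}

\begin{remark}
The tractable curves cannot be combined. If $\gamma<\gamma'$, the same reduction works with $a=\theta=0$, the curve $s^\gamma$ for rich buyers, and the curve $s^{\gamma'}$ for poor buyers. So general pricing is APX-hard as soon as two different powers are allowed in one instance.
\end{remark}

\subsection{Separable Pricing}

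By Lemma~\ref{lem:free}, it suffices to build $I^\circ$ with $|\SEP(I^\circ)-Q^*|\le2\eps|V|$. There is one dataset for each vertex. Given a separable pricing function, let $y_j=\max\{s:p_j(s)\le1/N\}$. A \emph{fee} is a tariff that charges the same amount for every positive quantity.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(2)]
Let $(f,g)$ be a well formed by two windows of $\varphi$. Let $\chi$ be an anchor obtained from $\varphi$, and let $\omega=\min(1,\chi)$. The valuation $\varphi(ax_0+(a'-a)x_j)$ in $I$ becomes a positive multiple of $\varphi_{[a,a']}(x_j)$ in $I^\circ$. So we can give $I^\circ$ these buyers:
\begin{itemize}
\item for each vertex $j$, one rich buyer with valuation $Kf(x_j)$ and budget $K$;
\item for each vertex $j$, $(K-1)N$ poor buyers with valuation $g(x_j)/N$ and budget $1/N$;
\item for each edge $jk$, $N$ poor buyers with valuation $\chi(x_j+x_k)/N$ and budget $1/N$.
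\end{itemize}
The rich buyer of $j$ can secure net utility $Kf(y_j)-1/N$, so she pays at most $K(1-f(y_j))+1/N$. A poor buyer holds at most $y_j$ of dataset $j$, and pays at most the smaller of her value and her budget. So the revenue is at most $Q(y)+|V|/N$, which is at most $Q^*+2\eps|V|$ for $N\ge1/\eps$.

Conversely, charge a fee of $1/N$ for each dataset in $C$ and a fee of $K$ for the others. A vertex outside $C$ earns $K$ from its rich buyer. A vertex in $C$ earns $K-1$ from its poor buyers. Each edge buyer buys one dataset in $C$ and pays $1/N$. The total is at least $Q^*$.
\end{proof}

For $\rho\le0$ the datasets are complements, so we reverse the encoding and make the vertices of the cover expensive.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(3)]
Let $M$ be the power mean of two numbers with exponent $\rho$ and equal weights. It is a CES valuation, it is at least the smaller argument, and it vanishes when either argument does. A CES valuation of one dataset is linear, so we use the anchor $\chi(s)=s$.

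Let $h(y)=M(1,y)$ if $\rho$ is finite and $h(y)=\min(1,2y)$ if $\rho=-\infty$. The valuation $h(x_j)$ arises in $I^\circ$ from $M(x_0,x_j)$ or $\min(x_0,2x_j)$, respectively. Since $h$ fixes $0$ and $1$ and $h(y)>y$ on $(0,1)$, the functions $f(w)=w$ and $g(w)=1-h(1-w)$ form a well.

Choose $\kappa\in(0,1/2)$ with $h(\kappa)\le1/2$, and $W$ with $W\kappa\ge1$ and $W(1-M(\kappa,1))\ge1$. Let $\omega(s)=\min(1,Ws)$. The buyers of $I^\circ$ are:
\begin{itemize}
\item for each vertex $j$, $K-1$ rich buyers with valuation $h(x_j)$ and budget $1$;
\item for each vertex $j$, $KN$ poor buyers with valuation $x_j/N$ and budget $1/N$;
\item for each edge $jk$, one buyer with valuation $W\cdot M(x_j,x_k)$ and budget $1+1/N$.
\end{itemize}
Put $w_j=1-y_j$. Each rich buyer of $j$ pays at most $1-h(y_j)+1/N=g(w_j)+1/N$. The poor buyers of $j$ together pay at most $Ky_j=K(1-f(w_j))$. The buyer of the edge $jk$ can obtain $(y_j,y_k)$ for at most $2/N$, and $1-M(y_j,y_k)\le w_j+w_k$. Taking her budget into account, she pays at most $\omega(w_j+w_k)+2/N$. So the revenue is at most $Q(w)+(K+2)|V|/N\le Q^*+2\eps|V|$ for large $N$.

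Conversely, charge a fee of $1/N$ for each dataset outside $C$. For each dataset in $C$, charge $1/2$ on $(0,\kappa]$ and $1$ on $(\kappa,1]$. A vertex outside $C$ earns $K$ from its poor buyers. A vertex in $C$ earns $K-1$ from its rich buyers, since $h(\kappa)\le1/2$.

It remains to check that each edge buyer pays at least $1$. Suppose both endpoints are in $C$. Then every bundle that costs less than $1$ is worthless to her, whereas $(\kappa,\kappa)$ costs $1$ and is worth $W\kappa\ge1$. Suppose instead that exactly one endpoint is in $C$. Then $(1,1)$ is affordable and gives net utility $W-1-1/N\ge0$. A bundle that costs less than $1$ gives at most $\max(0,\,W\cdot M(\kappa,1)-1/2-1/N)$, which is no larger. The total revenue is therefore at least $Q^*$.
\end{proof}

\section{Details on the Revenue Gaps}\label{app:gap}

Both upper bounds begin by dividing each budget among the datasets. This reduces them to statements about one dataset.

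\begin{lemma}[Splitting budgets]\label{lem:split}
Let $r_{i,j}\in[0,\tau_{i,j}]$ satisfy $\sum_jr_{i,j}\le b_i$ for all $i$. Define
\[ L_j:=\max_{q\ge0}\ \sum_{i:\,\tau_{i,j}\ge q}\min(r_{i,j},q). \]
Then $\LIN\ge\sum_jL_j$.
\end{lemma}
\begin{proof}
The maximum is attained at some $q_j\in\{\tau_{1,j},\dots,\tau_{n,j}\}$. At these linear prices, buyer $i$ pays
\[ \min\Bigl(b_i,\sum_{j:\,\tau_{i,j}\ge q_j}q_j\Bigr)\ge\sum_{j:\,\tau_{i,j}\ge q_j}\min(r_{i,j},q_j).\qedhere \]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
Let $z$ be optimal in \eqref{eq:shard}. Choose $r_{i,j}\in[0,R_{i,j}(z)]$ with $\sum_jr_{i,j}=\min(b_i,\sum_jR_{i,j}(z))$. Then $\SEP=\sum_{i,j}r_{i,j}$ and $r_{i,j}\le\tau_{i,j}$. By Lemma~\ref{lem:split}, it suffices to show $\sum_ir_{i,j}\le(1+\beta_n)L_j$ for each $j$.

Fix $j$, drop it from the notation, and write $\beta=\beta_n$. Let $\bar r=\max_ir_i$, which we may assume is positive. Taking $q=\tau_i$ in the definition of $L$ shows that $r_i\le L$, so $\bar r\le L$.

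Lay the shards along a money axis, starting at $0$ and in increasing order of rate, so that shard $t$ covers an interval of length $\tau_tz_t$, open on the left. For $s\in(0,\bar r]$, let $q(s)>0$ be the rate of the shard that covers $s$. The shard sizes sum to $1$, so
\begin{equation}\label{eq:size}
\int_0^{\bar r}\frac{ds}{q(s)}\le1.
\end{equation}
The interval $(0,R_i(z)]$ is covered by shards of rate at most $\tau_i$. Hence $r_i\ge s$ implies $\tau_i\ge q(s)$, and therefore
\begin{equation}\label{eq:price}
\sum_{i:\,r_i\ge s}\min(r_i,q(s))\le L.
\end{equation}

Define $A(s)=\sum_{i:\,r_i\ge s}\min(r_i/s,\beta)$. Since $\int_0^r\min(r/s,\beta)\,ds=r(1+\ln\beta)$, we have
\[ \int_0^{\bar r}A(s)\,ds=(1+\ln\beta)\sum_ir_i. \]
For positive $r,q,s$, considering the cases $r\le q$ and $r>q$ shows that
\[ \min(r/s,\beta)\le\min(r,q)\Bigl(\frac1s+\frac\beta q\Bigr). \]
So \eqref{eq:price} gives $A(s)\le L/s+\beta L/q(s)$. We also have $A(s)\le\beta n$. Using \eqref{eq:size} and $\bar r\le L$, we obtain
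\[ \int_0^{\bar r}A(s)\,ds\le\int_0^L\min(\beta n,L/s)\,ds+\beta L=L\,(1+\ln\beta+\ln n+\beta). \]
As $\ln n=\beta\ln\beta$, the right side equals $L(1+\beta)(1+\ln\beta)$. Hence $\sum_ir_i\le(1+\beta)L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sepgap}]
Choose $r_{i,j}\in[0,\tau_{i,j}]$ with $\sum_jr_{i,j}=\min(b_i,\sum_j\tau_{i,j})$. No buyer pays more than her budget or her value for all the data, so $\GEN\le\sum_{i,j}r_{i,j}$. If $q$ is the $k$-th largest of $r_{1,j},\dots,r_{n,j}$, then $L_j\ge kq$. Summing over $k$ gives $\sum_ir_{i,j}\le H_nL_j$. Lemma~\ref{lem:split} now gives $\GEN\le H_n\cdot\LIN$.

For tightness, let $m=n$ and $b_i=H_n$. Let $\tau_{i,j}=1/k$, where $k\in[n]$ and $k\equiv i+j\pmod n$. Every buyer values the full bundle at $H_n$. Charging $H_n$ for every non-zero bundle exhausts all budgets, so $\GEN=nH_n$. In each dataset, a shard of rate $1/k$ is acceptable to exactly $k$ buyers. Hence $\sum_iR_{i,j}(z)=1$ for every $j$ and $z$. Since $\sum_jR_{i,j}(z)\le H_n=b_i$, formula \eqref{eq:shard} gives $\SEP=n$.
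\end{proof}

\end{document}
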